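# Short proofs of the Kim–Lee retraction theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee constructed retractions of a dual space $X^*$ onto its unit ball that are weak\* continuous and uniformly norm continuous. They treated spaces $X$ with a 1-unconditional basis and uniformly monotone dual, and $c_0$-sums of separable spaces with equi-uniformly convex duals. We show that in both cases, and in a common generalization, it suffices to take the nearest point of the ball in a suitable weak\* continuous metric. One estimate gives uniqueness and uniform continuity of the nearest point, and weak\* continuity then follows from compactness. We also give a short direct proof of the first theorem, with a slightly better modulus.

## 1. Introduction

Scalars are real or complex, and $B$ denotes the closed unit ball of $X^*$. Following Benyamini [1], a retraction $r:X^*\to B$ is *uniformly simultaneously continuous* if it is uniformly continuous in norm and weak\*-to-weak\* continuous on all of $X^*$.

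### Notation

Let $E$ be a Banach space with a normalized 1-unconditional basis $(e_j)$, finite or infinite. We identify $x\in E^*$ with the sequence $(x(e_j))$, so that $E^*$ is a Banach lattice in the coordinatewise order. It is *uniformly monotone* if
$$M(\varepsilon)=\inf\{\|\,|x|+|y|\,\|-1:\ \|x\|=1,\ \|y\|\ge\varepsilon\}>0\qquad(\varepsilon>0).$$
Put $M^{-1}(d)=\sup\{\varepsilon\ge0: M(\varepsilon)\le d\}$. Since $M$ is nondecreasing and $0<M(\varepsilon)\le\varepsilon$, we have $M^{-1}(d)\ge d$, and $M^{-1}(d)\to 0=M^{-1}(0)$ as $d\to0$. Directly from the definitions,
$$0\le a\le b,\quad \|a\|=1,\quad \|b\|\le1+d\quad\Longrightarrow\quad\|b-a\|\le M^{-1}(d).\tag{1}$$
The case $d=0$ shows that the norm is *strictly monotone*: if $0\le a\le b$ and $a\ne b$, then $\|a\|<\|b\|$.

The sum $X=(\bigoplus X_i)_E$ of nonzero Banach spaces consists of the sequences $(\xi_i)$, $\xi_i\in X_i$, for which $\sum\|\xi_i\|e_i$ converges in $E$. The norm of $(\xi_i)$ is the norm of this vector. The dual $X^*$ consists of the sequences $z=(z_i)$, $z_i\in X_i^*$, such that
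$$|z|:=(\|z_i\|)_i\in E^*,\qquad\text{with}\quad \|z\|=\|\,|z|\,\|_{E^*}.$$
The modulus of convexity of a space $Y$ is
$$\delta_Y(\varepsilon)=\inf\{1-\|\tfrac{a+b}2\|:\ \|a\|=\|b\|=1,\ \|a-b\|\ge\varepsilon\}.$$

### Known results

Benyamini [1] proved that a uniformly simultaneously continuous retraction exists when $X^*$ is separable and uniformly convex, when $X$ is $c_0$ or $\ell_p$ with $1\le p<\infty$, and when $X$ is a real $C(S)$ space with $S$ compact metric. See also the accounts in [2, 5]. Kim and Lee proved existence in two further cases.

**(I)** [5, Theorem 2.1] The space $X$ has a normalized 1-unconditional basis and $X^*$ is uniformly monotone. Here the modulus of continuity is at most $2M^{-1}$.

**(II)** [5, Theorem 2.7 and Corollary 2.8] The space $X$ is the $c_0$-sum or an $\ell_p$-sum, $1\le p<\infty$, of a sequence of separable spaces $X_i$ satisfying
$$\delta(\varepsilon):=\inf_i\delta_{X_i^*}(\varepsilon)>0\qquad(0<\varepsilon<1).\tag{2}$$

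I know of no proofs of these two theorems other than the original ones.

### What is new

We prove both theorems in the following stronger forms. The two proofs are independent, and neither uses any result of [1] or [5].

**Theorem A.** *Let $X$ have a normalized 1-unconditional basis, and let $X^*$ be uniformly monotone with modulus $M$. There is a weak\* continuous retraction $r:X^*\to B$ such that, with $d=\|x-y\|$,*
$$\|r(x)-r(y)\|\le d+M^{-1}(d)\le 2M^{-1}(d).$$

**Theorem B.** *Let $E$ have a normalized 1-unconditional basis, and let $E^*$ be uniformly monotone with modulus $M$. Let $X=(\bigoplus X_i)_E$, where the $X_i$ are separable and satisfy (2). There is a weak\* continuous retraction $r:X^*\to B$ such that, with $d=\|x-y\|$,*
$$\|r(x)-r(y)\|\le d+\varepsilon+\Big(1+\frac1{\delta(\varepsilon)}\Big)M^{-1}(d)\qquad(0<\varepsilon<1).\tag{3}$$
*In particular, $r$ is uniformly simultaneously continuous.*

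Theorem A uses the same map as [5]. Describing it by a continuous parameter merges the cases of the norm estimate. The identity $P_nr=rP_n$ then replaces the whole subnet argument for weak\* continuity.

Theorem B uses a different map. The proof of (II) in [5] builds a retraction from a chain of finite-dimensional subspaces and their Hahn–Banach extension maps. It verifies the two continuity properties separately, by cases, with the help of a lemma on convex series. The nearest point map needs none of this. Theorem B also contains the existence statement of (I), by taking one-dimensional $X_i$, and Benyamini's theorem on uniformly convex duals, by taking one-dimensional $E$.

Two ingredients are classical. One is the construction of invariant metrics with convex balls [6, Chapter 1]. The other is the use of nearest points for an auxiliary distance to retract onto a compact convex set; see [4, Section 6] for a recent instance. The point here is that a *weak\** distance can give uniform continuity in the *original norm*.

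## 2. Proof of Theorem A

For $0\le s\le\infty$, let $P_s:X^*\to X^*$ multiply the $j$-th coordinate by the length of $[0,s]\cap[j-1,j]$. Thus $\|P_s\|\le1$, $P_0=0$, $P_\infty=I$, and $P_n$ keeps the first $n$ coordinates.

The function $s\mapsto\|P_sx\|$ is nondecreasing and continuous on $[0,\infty]$. Continuity at $\infty$ holds because the finitely supported vectors are dense in $X$. Define
$$\tau(x)=\max\{s\in[0,\infty]:\|P_sx\|\le1\},\qquad r(x)=P_{\tau(x)}x.$$
If $x\in B$, then $\tau(x)=\infty$ and $r(x)=x$. Otherwise $\tau(x)<\infty$ and $\|r(x)\|=1$.

**The estimate.** By symmetry assume $\tau(x)\le\tau(y)$. If $x\in B$, then $y\in B$ and there is nothing to prove. Otherwise put $w=P_{\tau(y)}x$. Then
$$\|w-r(y)\|=\|P_{\tau(y)}(x-y)\|\le d,$$
so $\|w\|\le1+d$. Coordinatewise, $|w-r(x)|=|w|-|r(x)|$. Hence (1) gives $\|w-r(x)\|\le M^{-1}(d)$, and the estimate follows.

**Weak\* continuity.** For every integer $n\ge1$,
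$$P_n\,r(x)=r(P_nx).$$
Indeed, if $\|P_nx\|\le1$, both sides equal $P_nx$. Otherwise $\tau(P_nx)=\tau(x)<n$, and both sides equal $r(x)$.

Now $P_n$ is weak\*-to-norm continuous, and $r$ is norm continuous. So the identity shows that every coordinate of $r$ is weak\* continuous on $X^*$. On $B$, the weak\* topology is the topology of coordinatewise convergence. ∎

## 3. Proof of Theorem B

We use uniform convexity in the following form.

**Lemma.** *Let $0<\delta\le\delta_Y(\varepsilon)$, and let $a,b\in Y$ satisfy $\|a\|\le\|\frac{a+b}2\|$. Then $\|a\|\le\|b\|$ and*
$$\|a-b\|\le\varepsilon\|a\|+(1+1/\delta)(\|b\|-\|a\|).$$

*Proof.* The triangle inequality gives $g:=\|b\|-\|a\|\ge0$. We may assume $a\neq0$. Put $b'=\|a\|\,b/\|b\|$, so that $\|b-b'\|=g$. If $\|a-b'\|<\varepsilon\|a\|$, we are done. Otherwise
$$\|a\|\le\|\tfrac{a+b'}2\|+\tfrac g2\le(1-\delta)\|a\|+\tfrac g2.$$
Thus $\|a-b'\|\le2\|a\|\le g/\delta$, and again we are done. ∎

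**Step 1: the metric.** Choose a sequence $(\xi_n)$ with dense span in $X$, each term lying in a single summand $X_i$. For $z\in X^*$ put
$$\rho(z)=\max_{n\ge1}\ \tfrac1n\arctan|z(\xi_n)|.$$
The maximum exists because the terms are nonnegative and tend to $0$. We need three properties.

- **(a)** The function $\rho$ is weak\* continuous on all of $X^*$, since it is the uniform limit of the maxima over $n\le N$.
- **(b)** If $z\ne0$ and $0<\lambda<1$, then $0<\rho(\lambda z)<\rho(z)$. To see this, consider an index $n$ attaining the maximum for $\lambda z$.
- **(c)** Every ball $\{z:\rho(x-z)\le t\}$ has the form $\{z\in X^*:z_i\in C_i\text{ for all }i\}$ with convex sets $C_i\subset X_i^*$. Indeed, the $n$-th constraint involves only one $z_i$, and it is either vacuous or of the form $|(x-z)(\xi_n)|\le c$.

Call $u\in B$ *nearest* to $x$ if it minimizes $\rho(x-u)$ over $B$. Nearest points exist by (a) and the weak\* compactness of $B$.

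**Step 2: the estimate.** Let $u$ be any nearest point to $x$, let $v$ be any nearest point to $y$, and let $d=\|x-y\|$. We show that $\|u-v\|$ is at most the right side of (3).

By symmetry assume $\rho(y-v)\le\rho(x-u)=:t$. If $t=0$, then $u=x$ and $v=y$, and we are done. So let $t>0$, which means that $x\notin B$. The ball
$$C=\{z:\rho(x-z)\le t\}$$
contains $u$. It also contains
$$w:=v+x-y,$$
because $x-w=y-v$. Note that $\|w-v\|=d$ and $\|w\|\le1+d$.

No $z\in C$ has $\|z\|<1$. Otherwise we could move $z$ slightly towards $x$ and obtain, by (b), a point of $B$ at $\rho$-distance less than $t$ from $x$. Hence $\|u\|=1$, and $u$ has least norm in $C$.

It follows that each $u_i$ has least norm in the set $C_i$ of (c). Indeed, by strict monotonicity, replacing $u_i$ by a shorter element of $C_i$ would give a shorter element of $C$. Since $C_i$ is convex,
$$\|u_i\|\le\|\tfrac{u_i+w_i}2\|\qquad\text{for all } i.$$
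The Lemma now gives, coordinatewise,
$$|u|\le|w|,\qquad |u-w|\le\varepsilon|u|+\Big(1+\frac1{\delta(\varepsilon)}\Big)(|w|-|u|).$$
Taking norms in $E^*$ and using (1), we obtain
$$\|u-v\|\le d+\|u-w\|\le d+\varepsilon+\Big(1+\frac1{\delta(\varepsilon)}\Big)M^{-1}(d).$$

**Step 3: the retraction.** Taking $x=y$ and letting $\varepsilon\to0$ shows that each $x$ has exactly one nearest point $r(x)$. The map $r$ fixes $B$ and satisfies (3). Its graph is
$$\{(x,u)\in X^*\times B:\ \rho(x-u)\le\rho(x-z)\text{ for all }z\in B\}.$$
By (a), this set is closed for the product of the weak\* topologies. A map from any topological space into a compact space is continuous if its graph is closed. So $r$ is weak\* continuous on $X^*$. ∎

## 4. Recovering the statements of Kim and Lee

**Statement (I)** is contained in Theorem A. So is its complex version [5, Corollary 2.3]. Uniform complex convexity of $X^*$ means that
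$$\inf\Big\{\sup_{|\zeta|\le1}\|x+\zeta y\|-1:\ \|x\|=1,\ \|y\|\ge\varepsilon\Big\}>0\qquad(\varepsilon>0).$$
This implies uniform monotonicity, because $|x+\zeta y|\le|x|+|y|$.

**Statement (II) for $c_0$-sums** is Theorem B with $E=c_0$. Here $E^*=\ell_1$ and $M^{-1}(d)=d$. For $d\le\delta(\varepsilon)^2$, the bound (3) is at most $\varepsilon+\delta(\varepsilon)+2\delta(\varepsilon)^2$. The corresponding bound in [5] is $\varepsilon+2\delta(\varepsilon)+9\delta(\varepsilon)^2$.

**Statement (II) for $\ell_p$-sums with $1<p<\infty$** is Theorem B with $E=\ell_p$. Here $E^*=\ell_q$, where $1/p+1/q=1$, and $M(\varepsilon)\ge(1+\varepsilon^q)^{1/q}-1>0$.

**Statement (II) for $\ell_1$-sums** follows coordinatewise, as in [5], and holds for any index set. Theorem B with one-dimensional $E$ gives retractions $r_i:X_i^*\to B_{X_i^*}$, all satisfying (3) with $M^{-1}(d)=d$. The dual $X^*$ is the $\ell_\infty$-sum of the $X_i^*$, so $r(z)=(r_i(z_i))_i$ is a retraction onto $B$ satisfying the same estimate. It is weak\* continuous because $(B,w^*)$ is the topological product of the balls $(B_{X_i^*},w^*)$.

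**Remark.** For $c_0$-sums and for $1<p<\infty$, the family must be countable. This is a standard chain condition argument; compare [7]. The space $(X^*,w^*)$ is a dense subspace of a product of scalar fields, indexed by a Hamel basis of $X$. So neither it nor any continuous image of it contains uncountably many disjoint nonempty open sets. But if $X^*$ is an $\ell_q$-sum of nonzero duals $X_i^*$, with $1\le q<\infty$, then the sets $\{z\in B:\|z_i\|^q>1/2\}$ are disjoint, nonempty and relatively weak\* open.

## 5. The Bishop–Phelps–Bollobás application

For completeness we include the application to operators [5, Theorem 3.4]. This short deduction is Kim and Lee's, and no novelty is claimed for it.

**Proposition.** *Suppose that $r:X^*\to B$ is a weak\* continuous retraction and that*
$$\kappa(d):=\sup\{\|r(z)-z\|:\|z\|\le1+d\}\longrightarrow0\qquad(d\to0).$$
*Let $K$ be locally compact Hausdorff, and let $0<\varepsilon<1$. Suppose that $T:X\to C_0(K)$ and $\xi_0\in X$ have norm one and that $\|T\xi_0\|>1-\varepsilon^2/4$. Then there are an operator $S:X\to C_0(K)$ and a vector $\xi_1\in X$ with*
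$$\|S\|=\|\xi_1\|=\|S\xi_1\|=1,\qquad\|\xi_1-\xi_0\|<\varepsilon,\qquad\|S-T\|\le2\varepsilon+\kappa(2\varepsilon).$$
*Thus $(X,C_0(K))$ has the Bishop–Phelps–Bollobás property for operators.*

The hypothesis holds for the weak\* approximate nearest point maps of [1, 5]. It also holds for every uniformly simultaneously continuous retraction, since $\kappa(d)\le d+\omega(d)$, where $\omega$ is the modulus of continuity of $r$. In particular, it holds for all spaces in Theorems A and B.

*Proof.* Define the weak\* continuous map $g:K\to B$ by $g(k)(\xi)=(T\xi)(k)$. Choose $k_0$ with $|g(k_0)(\xi_0)|>1-\varepsilon^2/4$.

The Bishop–Phelps–Bollobás theorem [3] says the following. If $y_0\in X^*$ and $\xi_0\in X$ have norm one and $|y_0(\xi_0)|>1-\varepsilon^2/4$, then there are $y\in X^*$ and $\xi_1\in X$ of norm one with
$$|y(\xi_1)|=1,\qquad \|y-y_0\|<\varepsilon,\qquad \|\xi_1-\xi_0\|<\varepsilon.$$
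Apply it to $y_0=g(k_0)/\|g(k_0)\|$. Then $\|y-g(k_0)\|<2\varepsilon$.

Take a continuous, compactly supported $f:K\to[0,1]$ with $f(k_0)=1$, and put
$$h(k)=r\big(g(k)+f(k)(y-g(k_0))\big).$$
The map $h:K\to B$ is weak\* continuous and equals $g$ outside a compact set. Moreover, $h(k_0)=y$ and $\|h(k)-g(k)\|\le2\varepsilon+\kappa(2\varepsilon)$ for all $k$. So $(S\xi)(k)=h(k)(\xi)$ defines the required operator. ∎
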